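\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}
\def\E{{\mathcal E}}
\def\1{{\bf 1}}
\def\bP{{\bf P}}
\def\bE{{\bf E}}
\def\eps{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\bf On volume doubling for symmetric Markov chains of non-negative Ollivier curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for weighted graphs of bounded geometry, non-negative Ollivier curvature implies neither volume doubling nor the Cheng--Yau gradient estimate. The elliptic Harnack inequality and the diffusive bound for the random walk fail as well. The counterexample even has non-negative sectional curvature, and its conductances can be taken arbitrarily close to one. In the other direction, we prove that the Cheng--Yau estimate always holds up to a power of the logarithm of the radius.
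\end{abstract}

\bigskip
\noindent {\bf AMS 2020 Mathematics Subject Classification}: Primary 60J10, 31C20; Secondary 60J45, 53C21, 05C81.

\bigskip
\noindent {\bf Keywords and phrases:} Ollivier curvature, volume doubling, gradient estimate, superharmonic function, supermartingale, coupling, symmetric Markov chain

\section{Introduction}

On a complete Riemannian manifold of non-negative Ricci curvature, two estimates hold at all scales, with constants that depend only on the dimension. The first is volume doubling,
\begin{equation}\label{e:VD}
m(B(x,2R))\le C\,m(B(x,R)).
\end{equation}
The second is the estimate of Cheng and Yau \cite{CY} for a positive harmonic function $h$ in $B(x,R)$,
\begin{equation}\label{e:CY}
|\nabla h|(x)\le \frac CR\,h(x).
\end{equation}
The curvature hypothesis has a probabilistic meaning: two Brownian motions can be coupled so that their distance is a supermartingale. Ollivier \cite{O1} made this a definition of non-negative curvature for Markov chains (see also \cite{LLY}), and asked in \cite{O2} what remains of volume comparison.

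For graphs of bounded degree, the answer has come steadily closer to the Riemannian one. Bounded harmonic functions are constant \cite{JMR}, and there are no expanders \cite{Sa,MS}. Hutchcroft and M\"unch \cite{HM} proved subexponential volume growth and a nearly diffusive bound for the random walk. The recent paper \cite{Li}, which builds on work of M\"unch and of Zhou, obtains a polynomial bound on ratios of positive harmonic functions and shows that positive harmonic functions and sublinear harmonic functions are constant. It records \eqref{e:VD} and \eqref{e:CY} as still unknown. For the other standard notion of discrete curvature, the Bakry--\'Emery condition $CD(0,\infty)$, volume doubling and the parabolic Harnack inequality are now theorems under a uniformity assumption on the chain; see \cite{DLZ}.

In this paper we answer both questions in the negative for weighted graphs of bounded geometry, that is, with bounded degrees and with conductances bounded above and below (Theorem~\ref{T:main}). The distance is the graph distance, and volume is comparable to the number of vertices. The conductances can be confined to $[1-\eta,1]$ for any $\eta>0$ (Corollary~\ref{C:main}). We also prove that \eqref{e:CY} does hold, on every graph of this class, once $C$ is replaced by $C(\log R)^\beta$ (Theorem~\ref{T:pos}). This is a quantitative form of the Liouville theorem for positive harmonic functions, and the counterexample shows that $\beta\ge1$ is necessary.

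Chen and Kuwae \cite{CK} showed that, for symmetric Markov processes with jumps, subharmonicity in the sense of the Dirichlet form is the same as the submartingale property, and they obtained new consequences by carrying out each operation on the side where it is simple. On a graph the equivalence itself is elementary. We apply it both to the chain and to coupled pairs of chains. There are two difficulties.
\begin{enumerate}
\item For the counterexample we need a Lipschitz function whose Laplacian is a small positive constant on a long region. The graph must then widen exponentially, and a surface of that shape is negatively curved. We design the Dirichlet form on a thin horn in $\Z^2$ whose graph distance is the $\ell^\infty$ distance. For this distance a coupling only has to control the two coordinates separately.
\item For the gradient estimate, the supermartingale property of the distance bounds gradients only by a supremum norm. We alter the coupling to make the distance strictly superharmonic, and then lower the supremum step by step in an induction on time.
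\end{enumerate}
Coupling by a change of measure is due to Arnaudon, Thalmaier and Wang \cite{ATW}. Without a curvature condition, symmetric chains in $\Z^d$ that move faster than diffusively were constructed by Barlow and Perkins \cite{BP}.

Two points are left open. Our construction uses arbitrarily small variations of the conductances, so it does not decide \eqref{e:VD} and \eqref{e:CY} when all conductances are exactly one, although Theorem~\ref{T:pos} covers that case. Also, we do not determine the best exponent $\beta$.

Section 2 contains the definitions and statements, Section 3 the proofs, and Section 4 three examples.

\section{Main result}

Let $V$ be a countable set with more than one point. Let $w:V\times V\to[0,\infty)$ be symmetric, with $m(x):=\sum_y w(x,y)<\infty$. Write $x\sim y$ if $x\ne y$ and $w(x,y)>0$. We assume that this graph is connected, denote its graph distance by $d$, and put $B(x,R):=\{y: d(x,y)\le R\}$. Let $X=(X_t,\bP_x)$ be the $m$-symmetric Markov chain with kernel $P(x,y):=w(x,y)/m(x)$. Its Dirichlet form is
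$$
\E(u,v)=\frac12\sum_{x,y}(u(x)-u(y))(v(x)-v(y))w(x,y).
$$

\begin{defn}[Bounded geometry]
{\rm $(V,w)$ has \emph{bounded geometry} with constant $K$ if every vertex has at most $K$ neighbors, $w\le K$, and $w(x,y)\ge 1/K$ whenever $x\sim y$.}
\end{defn}

In this case $1/K\le m\le K(K+1)$. For a finite set $\Omega$ with exit time $\tau_\Omega$, the equivalence of \cite{CK} takes the following form. We have $\E(u,v)\le0$ for all $v\ge0$ supported in $\Omega$ if and only if $Pu\ge u$ on $\Omega$, and this holds if and only if $u(X_{t\wedge\tau_\Omega})$ is a submartingale for every starting point. Such a function $u$ is \emph{subharmonic in} $\Omega$. Superharmonic and harmonic functions are defined accordingly. The passage from $Pu\ge u$ to the submartingale property does not require symmetry.

\begin{defn}[Non-negative curvature]
{\rm Put $\bar P:=(I+P)/2$. We say that $(V,w)$ has \emph{non-negative Ollivier curvature} if, for all $x\sim y$, there is a coupling $(\xi,\xi')$ of $\bar P(x,\cdot)$ and $\bar P(y,\cdot)$ with $\bE[d(\xi,\xi')]\le1$. It has \emph{non-negative sectional curvature} if, for all $x\sim y$, there is a coupling of $P(x,\cdot)$ and $P(y,\cdot)$ with $d(\xi,\xi')\le1$ almost surely.}
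\end{defn}

The second notion was proposed in \cite{O2}. It passes from $P$ to $aI+(1-a)P$ for every $a\in[0,1]$. It therefore implies non-negative Ollivier curvature for every choice of the holding probability, and also in the limiting sense of \cite{LLY}.

\begin{thm}\label{T:main}
There is a weighted graph of bounded geometry and non-negative sectional curvature, with degrees at most $8$, that has the following properties for some vertex $o$ and some sequences $R_k,t_k\to\infty$.
\begin{enumerate}
\item $m(B(o,2R_k))\ge R_k^{1/15}\,m(B(o,R_k))$.
\item There are vertices $x_k\sim y_k$ and functions $h_k\ge0$, positive and harmonic in $B(x_k,R_k)$, such that
$$
h_k(x_k)-h_k(y_k)\ge\frac{\log R_k}{30R_k}\,h_k(x_k)
\quad\text{and}\quad
\min_{B(x_k,R_k/2)}h_k\le R_k^{-1/30}\,h_k(x_k).
$$
\item $\bE_o[d(o,X_{t_k})]\ge\frac1{18}\sqrt{t_k\log t_k}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{C:main}
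For every $\eta\in(0,1)$ there is a graph of bounded degree without loops, with all conductances in $[1-\eta,1]$, that has non-negative sectional curvature and satisfies {\rm(i)--(iii)} of Theorem~\ref{T:main}. The degree bound depends on $\eta$.
\end{cor}

The next theorem shows that these failures are as large as they can be, apart from constants and exponents.

\begin{thm}\label{T:pos}
Suppose that $(V,w)$ has bounded geometry with constant $K$ and non-negative Ollivier curvature. There are constants $C$ and $\beta$, depending only on $K$, such that the following hold for all $o\in V$ and $R,t\ge2$.
\begin{enumerate}
\item $m(B(o,R))\le R^C$ and $\bE_o[d(o,X_t)]\le C\sqrt{t\log t}$.
\item If $h:V\to[0,\infty)$ is harmonic in $B(o,R)$, then $h\le R^Ch(o)$ on $B(o,R/2)$, and
\begin{equation}\label{e:logCY}
|h(y)-h(o)|\le \frac{C(\log R)^\beta}{R}\,h(o)\qquad\text{for every }y\sim o.
\end{equation}
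\end{enumerate}
\end{thm}

The new assertion here is \eqref{e:logCY}. We claim no priority for (i) or for the polynomial bound on $h$; see \cite{HM,Li} and the references there. They are needed for \eqref{e:logCY} and follow quickly from our argument, so we include their proofs.

Theorem~\ref{T:main} and Corollary~\ref{C:main} will be deduced from Theorem~\ref{T:horn} and Lemma~\ref{L:lift}. Theorem~\ref{T:pos} will be deduced from Theorem~\ref{T:grad} and Lemma~\ref{L:ent}.

\section{Proofs}

We begin with the construction. A \emph{step of type} $(u,v)$ is a random variable that equals $1$, $-1$ and $0$ with probabilities $u$, $v$ and $1-u-v$.

\begin{lemma}\label{L:step}
Steps $\xi,\xi'$ of types $(u,v)$ and $(u',v')$ can be coupled so that
\begin{enumerate}
\item $|1+\xi'-\xi|\le1$ if $u'\le u$ and $v'\ge v$;
\item $|\xi'-\xi|\le1$ if $u+v'\le1$ and $u'+v\le1$.
\end{enumerate}
\end{lemma}

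\pf Let $\omega$ be uniform on $[0,1]$. Put $\xi:=\1_{\{\omega>1-u\}}-\1_{\{\omega<v\}}$, and define $\xi'$ in the same way from the same $\omega$. In case (i) we have $\xi'\le\xi$. In case (ii) the two steps never have opposite signs. \qed

\begin{thm}\label{T:horn}
There is an absolute constant $s_*$ with the following property. Let $(s_i)_{i\ge0}$ satisfy
\begin{equation}\label{e:seq}
s_0\ge s_*,\qquad 0\le s_{i+1}-s_i\le s_i^{-3},\qquad s_{i+1}/s_i\ \text{ is non-increasing},
\end{equation}
and put $s_{-1}:=0$. Then there is a symmetric weight $w$ on $V:=\{(i,j)\in\Z^2: i\ge0,\ 0\le j\le s_i\}$ such that
\begin{enumerate}
\item $w(x,y)\in[\frac1{360},\frac43]$ if $|x-y|_\infty\le1$, and $w(x,y)=0$ otherwise;
\item column $i$ has measure $s_i$, and from every vertex of this column the first coordinate makes a step of type $(\frac13,\frac{s_{i-1}}{3s_i})$;
\item $(V,w)$ has non-negative sectional curvature.
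\end{enumerate}
\end{thm}

\pf The symbols $O(\cdot)$ and $o(1)$ refer to $s\to\infty$ and are uniform in all other variables. The letter $c$ denotes a positive absolute constant.

\smallskip
\emph{Step 1: one column.} For $s\ge3$ write $n:=\lfloor s\rfloor$ and $\sigma:=s-n$. Cut $[0,s]$ at the points
$$
p_j:=\min\Big\{j,\frac{2j+s-1}3\Big\}\quad(0\le j\le n),\qquad p_{n+1}:=s.
$$
The lengths $\ell_j:=p_{j+1}-p_j$, $0\le j\le n$, are
$$
1,\ \dots,\ 1,\ \frac{2+\sigma}3,\ \frac{1+2\sigma}3 .
$$
Thus the cuts move continuously with $s$, except that the last interval splits in the ratio $2:1$ when $s$ reaches an integer. The lengths are non-increasing in $j$. The ratios $\ell_{j-1}/\ell_j$ are non-decreasing, because $(2+\sigma)^2-3(1+2\sigma)=(1-\sigma)^2$. They are at most $3/2$ for $j<n$, and at most $2$ for $j=n$.

Put $z_j:=s+(p_j+p_{j+1})/2\in[s,2s]$ and
$$
\pi_s(j):=\frac2{3s^2}\int_{p_j}^{p_{j+1}}(s+r)\,dr=\frac{2\ell_jz_j}{3s^2}\quad(0\le j\le n),
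\qquad
e_s(j):=\frac{\ell_j(s+p_{j+1})}{4s^2}\quad(0\le j<n).
$$
Both are set to zero for all other $j\in\Z$. Then $\pi_s$ is a probability measure, and $\frac29\le s\pi_s(j)\le\frac43$ for $0\le j\le n$. For these $j$, its distribution function $F_s(j):=\sum_{l\le j}\pi_s(l)$ equals $(2r+r^2)/3$ with $r=p_{j+1}/s$.

With $q_j:=\ell_j/(2z_j)=O(1/s)$, set
\begin{align*}
U_j(s)&:=\frac{e_s(j)}{\pi_s(j)}=\frac38(1+q_j)&&(0\le j<n),\\
D_j(s)&:=\frac{e_s(j-1)}{\pi_s(j)}=\frac38\,\frac{\ell_{j-1}}{\ell_j}(1-q_j)&&(1\le j\le n).
\end{align*}
We have $q_j-q_{j+1}\ge\frac{\ell_j}2\big(\frac1{z_j}-\frac1{z_{j+1}}\big)\ge\frac1{72s^2}$. Hence, wherever the terms are defined,
\begin{equation}\label{e:gap}
U_j(s)-U_{j+1}(s)\ge cs^{-2},\qquad D_{j+1}(s)-D_j(s)\ge cs^{-2}.
\end{equation}

\smallskip
\emph{Step 2: the weights.} For $s\le s'\le s+s^{-3}$ define a tridiagonal matrix $A=A_{s,s'}$, indexed by $\Z$, by
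\begin{gather*}
A(j+1,j):=e_s(j),\qquad A(j,j+1):=e_s(j)+F_s(j)-F_{s'}(j),\\
A(j,j):=\pi_s(j)-A(j,j+1)-A(j,j-1).
\end{gather*}
Then $\sum_lA(j,l)=\pi_s(j)$ and
$$
\sum_lA(l,j)=\pi_s(j)-(F_s-F_{s'})(j)+(F_s-F_{s'})(j-1)=\pi_{s'}(j).
$$
The entry $A(j,l)$ vanishes unless $0\le j\le s$ and $0\le l\le s'$, and $A_{s,s}$ is symmetric. Non-negativity of the entries will be checked in Step 3. Define the symmetric function $w$ by
$$
w((i,j),(i+1,l)):=\frac{s_i}3A_{s_i,s_{i+1}}(j,l),\qquad
w((i,j),(i,l)):=\frac{2s_i-s_{i-1}}3A_{s_i,s_i}(j,l),
$$
with $w=0$ between columns that are further apart. Summation gives $m(i,j)=s_i\pi_{s_i}(j)$, and (ii) follows.

Given the horizontal step from $(i,j)$, the second coordinate makes a step of some type $(u(j),v(j))$. If the horizontal step leads to column $i'\in\{i,i+1\}$, then
$$
u(j)=\frac{e_{s_i}(j)+(F_{s_i}-F_{s_{i'}})(j)}{\pi_{s_i}(j)},\qquad v(j)=\frac{e_{s_i}(j-1)}{\pi_{s_i}(j)} .
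$$
If it leads to column $i-1$, then
$$
u(j)=\frac{e_{s_{i-1}}(j)}{\pi_{s_i}(j)},\qquad v(j)=\frac{e_{s_{i-1}}(j-1)+(F_{s_{i-1}}-F_{s_i})(j-1)}{\pi_{s_i}(j)} .
$$
We call such a pair of functions $(u,v)$ a \emph{vertical rule} of column $i$. In every rule $v(0)=0$.

\smallskip
\emph{Step 3: comparison of the rules.} Fix $i$, and let $(u,v)$ and $(u',v')$ be any two vertical rules, each belonging to column $i$ or to column $i+1$. We claim that, for $s_*$ large,
\begin{equation}\label{e:rules}
u'(j+1)\le u(j),\qquad v'(j+1)\ge v(j),\qquad u(j)+v'(j)\le1
\end{equation}
whenever the terms are defined. We also claim that every vertical move that leads to a vertex of $V$ has conditional probability at least $1/20$. The rules involve only the parameters $s_l$ with $l\ge0$ and $i-1\le l\le i+2$. Let $s$ be the smallest of these, and put $n:=\lfloor s\rfloor$. They all equal $s+O(s^{-3})$.

Suppose first that all of them have integer part $n$. The corresponding cuts differ by $O(s^{-3})$, so the corresponding values of $\pi(j)$, $e(j)$ and $F(j)$ differ by $O(s^{-4})$. Therefore
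\begin{equation}\label{e:approx}
u(j)=U_j(s)+O(s^{-3})\quad(j<n),\qquad v(j)=D_j(s)+O(s^{-3})\quad(j\ge1),
\end{equation}
and $u(n)=0$. The first two inequalities of \eqref{e:rules} now follow from \eqref{e:gap}. For $j<n$ we have $u(j)=\frac38+o(1)$ and $v(j)\le\frac9{16}+o(1)$, and $\frac38+\frac9{16}=\frac{15}{16}$. Also $v(n)\le\frac34+o(1)$, and $v(j)\ge\frac38+o(1)$ for $j\ge1$. This gives the remaining claims.

Suppose next that both integer parts $n$ and $n+1$ occur. Call a column \emph{short} or \emph{tall} accordingly. The cuts $p_0,\dots,p_n$ still differ by $O(s^{-3})$, so \eqref{e:approx} remains true in the rows $j\le n-1$. Up to an error $O(s^{-3})$, short columns have $\ell_{n-1}=\ell_n=1$, and tall columns have $\ell_{n-1}=1$, $\ell_n=\frac23$ and $\ell_{n+1}=\frac13$. Let $s'$ be the parameter of one of the tall columns. The formulas of Step 2 give the following values in the top rows.
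$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc}
\text{horizontal step}&u(n)&v(n)&u(n+1)&v(n+1)\\ \hline
\text{short to short}&0&D_n(s)+O(s^{-3})&&\\
\text{short to tall}&\frac13+o(1)&D_n(s)+O(s^{-3})&&\\
\text{tall to short}&0&\frac9{16}+o(1)&0&1\\
\text{tall to tall}&U_n(s')+O(s^{-3})&\frac9{16}+o(1)&0&\frac34+o(1)
\end{array}
$$
Here $D_n(s)$, $D_{n-1}(s)$, $U_n(s')$ and $U_{n-1}(s)$ all equal $\frac38+o(1)$. By \eqref{e:gap},
$$
D_n(s)\ge D_{n-1}(s)+cs^{-2},\qquad U_n(s')\le U_{n-1}(s')-cs^{-2}=U_{n-1}(s)-cs^{-2}+O(s^{-3}).
$$
Together with $\frac13<\frac38<\frac9{16}<\frac34$ and $\frac38+\frac9{16}=\frac{15}{16}$, this proves \eqref{e:rules}. The moves of probability zero in the table are exactly those that would leave $V$. All other moves have probability at least $\frac1{16}+o(1)$. This proves the claims.

In particular $w\ge0$. Each admissible horizontal step has probability at least $1/4$. So $\frac29\cdot\frac14\cdot\frac1{20}\le w(x,y)\le m(x)\le\frac43$ whenever $|x-y|_\infty\le1$, which is (i).

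\smallskip
\emph{Step 4: the coupling.} Take two adjacent vertices. If they lie in the same column, give them the same horizontal step. If they lie in consecutive columns, couple their horizontal steps by Lemma~\ref{L:step}(i), which applies because $s_{i-1}/s_i$ is non-decreasing. Given the two horizontal steps, couple the vertical steps by Lemma~\ref{L:step} and \eqref{e:rules}, using part (i) if the rows are consecutive and part (ii) if they are equal. The new positions differ by at most one in each coordinate. By assertion (i) of the theorem they are equal or adjacent. \qed

\begin{lemma}\label{L:lift}
Let $(V,w)$ be given by Theorem~\ref{T:horn}, and let $\eta\in(0,1)$. There are an integer $N$ and a weight $\widetilde w$ on $V\times\Z_N$, with values in $\{0\}\cup[1-\eta,1]$ and without loops, that has non-negative sectional curvature. The projection to $V$ maps the new chain to $X$. Moreover $\widetilde m(x,a)=Nm(x)/2$, and $\widetilde B((x,a),R)=B(x,R)\times\Z_N$ for $R\ge2$.
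\end{lemma}

\pf Let $N\equiv1\pmod{2000}$ be a large prime, and let $S$ be the set of non-zero $1000$th powers in $\Z_N$. Then $S=-S$ and $|S|=(N-1)/1000$. The standard bounds for Gauss and Jacobi sums \cite[Chapter 8]{IR} give two facts.
\begin{itemize}
\item The sum over $S$ of any non-trivial additive character has modulus at most $\sqrt N$.
\item For $a\ne0$, $|S\cap(S+a)|=10^{-6}N+O(\sqrt N)$.
\end{itemize}
Thus $|S\cap(S+a)|\ge\kappa N$ for all $a$, where $\kappa:=10^{-7}$. In particular $S+S=\Z_N$. By Plancherel's identity, for $A,A'\subset\Z_N$,
\begin{equation}\label{e:mix}
\#\{(b,b')\in A\times A': b-b'\in S\}\ge\frac{|S||A||A'|}N-\sqrt{N|A||A'|}.
\end{equation}

For $d(x,y)\le1$ put $\theta_{xy}:=w(x,y)/2\in[\frac1{720},\frac23]$. Choose a set $S_{xy}=S_{yx}=-S_{xy}$ with $S\subset S_{xy}\subset\Z_N\setminus\{0\}$ and $\theta_{xy}N\le|S_{xy}|\le\theta_{xy}N+2$. Define
$$
\widetilde w((x,a),(y,b)):=\frac{\theta_{xy}N}{|S_{xy}|}\,\1_{S_{xy}}(b-a),
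$$
and put $\widetilde w:=0$ when $d(x,y)>1$. For large $N$ the non-zero values lie in $[1-\eta,1]$. From $(x,a)$ the new chain chooses $y$ according to $P(x,\cdot)$, and then chooses $b$ uniformly in $a+S_{xy}$. This gives the assertions on the projection and on $\widetilde m$. The assertion on balls follows from $S+S=\Z_N$.

Now let $(x,a)$ and $(x',a')$ be adjacent. Couple the next positions $y,y'$ in $V$ so that $d(y,y')\le1$. It remains to couple the uniform laws $\mu$ on $a+S_{xy}$ and $\mu'$ on $a'+S_{x'y'}$ so that the difference lies in $S$. By the max-flow min-cut theorem, this is possible unless there are sets $A,A'$ with $(A-A')\cap S=\emptyset$ and $\mu(A)+\mu'(A')>1$. Such sets are non-empty. For $b\in A$, the set $A'$ misses $(b+S)\cap(a'+S)$, so $\mu'(A')\le1-\kappa$. Hence $\mu(A)>\kappa$ and $|A|\ge\kappa|S|$. In the same way $|A'|\ge\kappa|S|$. This contradicts \eqref{e:mix} for large $N$. \qed

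We turn to the positive results. From here through Lemma~\ref{L:ent}, $(V,w)$ satisfies the hypotheses of Theorem~\ref{T:pos}, and constants depend only on $K$. We work with the lazy kernel $Q:=(I+\bar P)/2$, which has the same harmonic functions as $P$, and we write $Q_t$ for its $t$th power. Put $\eps:=1/(4K^2(K+1))$, so that $Q(x,y)\ge\eps$ whenever $d(x,y)\le1$.

\begin{lemma}\label{L:coup}
There are Markov kernels $\Pi_a$ on $V\times V$, $0\le a\le1/8$, with the following properties.
\begin{enumerate}
\item The diagonal is absorbing, each coordinate moves by at most one edge, and the second coordinate moves according to $Q$. Under $\Pi_0$ the first coordinate also moves according to $Q$.
\item Off the diagonal $\Pi_ad\le d-a$, and under $\Pi_0$ the distance decreases by one with probability at least $\eps$.
\item $\Pi_a(\zeta,\cdot)$ has a density with respect to $\Pi_0(\zeta,\cdot)$ whose second moment is at most $1+(4+1/\eps)a^2$.
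\end{enumerate}
\end{lemma}

\pf On the diagonal let the two coordinates move together. Let $x\ne y$. Gluing couplings along a geodesic gives a coupling $\pi$ of $\bar P(x,\cdot)$ and $\bar P(y,\cdot)$ with mean distance at most $d(x,y)$. Then $(\pi+\delta_{(x,y)})/2$ is such a coupling for $Q$. Choose $z\sim x$ with $d(z,y)=d(x,y)-1$. For each $b$, move the mass $\pi(z,b)/2$ from $(z,b)$ to $(x,b)$, and move the same amount from $(x,y)$ to $(z,y)$. The marginals do not change. The mean distance does not increase, because $d(x,b)-d(z,b)\le1$.

Call the result $\Pi_0((x,y),\cdot)$. The total amount moved from $(x,y)$ is $Q(x,z)\in[\eps,1/4]$, so this law has mass at least $\eps$ at $(z,y)$ and at least $1/4$ at $(x,y)$. Obtain $\Pi_a$ by moving a further mass $a$ from $(x,y)$ to $(z,y)$. Properties (i)--(iii) follow directly. \qed

We now read these superharmonicity inequalities probabilistically. The first two estimates below are known; see \cite{MS} and \cite{O1}. We use Azuma's inequality in the following form: a supermartingale whose increments have modulus at most $L$ increases by at least $r>0$ in $t$ steps with probability at most $\exp(-r^2/(2L^2t))$.

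\begin{lemma}\label{L:three}
Let $t\ge1$, and put $C_0:=1+2/\eps$ and $A_0:=32(4+1/\eps)$.
\begin{enumerate}
\item If $0\le f\le1$, then $|Q_tf(x)-Q_tf(y)|\le C_0\,d(x,y)/\sqrt t$.
\item If $Q_t(x,B)\ge1/2$ and $r\ge6\sqrt t$, then $Q_t(x,\{d(\cdot,B)>r\})\le e^{-r^2/(32t)}$.
\item If $f\ge0$ is bounded, $0<\lambda\le t/4096$ and $d(x,y)^2\le\lambda t$, then
$$
Q_tf(y)\le e^{A_0\lambda}\big(Q_t(f^2)(x)\big)^{1/2}+e^{-\lambda}\|f\|_\infty .
$$
\end{enumerate}
\end{lemma}

\pf Let $(Y_n,Z_n)$ start from $(x,y)$ and have kernel $\Pi_a$ under $\bP^a$. Put $\rho_n:=d(Y_n,Z_n)$, and let $T$ be the meeting time.

(i): Put $\alpha:=1+\eps/(2t)$. We have $e^r\ge1+r$ for all $r$, and $e^r\ge1+r+r^2/2$ for $r\ge0$. So Lemma~\ref{L:coup}(ii) gives $\Pi_0e^{-d/\sqrt t}\ge\alpha e^{-d/\sqrt t}$ off the diagonal. Hence $\alpha^{-(n\wedge T)}\exp(-\rho_n/\sqrt t)$ is a bounded $\bP^0$-submartingale, and $\bE^0[\alpha^{-T}]\ge1-d(x,y)/\sqrt t$. Since $\alpha^t\ge1+\eps/2$, we get $\bP^0(T>t)\le C_0\,d(x,y)/\sqrt t$.

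(ii): By Lemma~\ref{L:coup}, $Q$ preserves $1$-Lipschitz functions. With $g:=d(\cdot,B)$, the $\bP^0$-martingale $Q_{t-n}g(Y_n)$ therefore has increments of modulus at most $2$. Since $g(Y_t)=0$ with probability at least $1/2$, Azuma's inequality for the lower tail gives $Q_tg(x)\le3\sqrt t\le r/2$. The inequality for the upper tail then gives (ii).

(iii): Take $a:=8\sqrt{\lambda/t}\le1/8$. Under $\bP^a$, the process $\rho_n+a(n\wedge T)$ is a supermartingale with increments of modulus at most $3$. On $\{T>t\}$ it has increased by at least $7\sqrt{\lambda t}$ at time $t$. Thus $\bP^a(T>t)\le e^{-\lambda}$, and
$$
Q_tf(y)=\bE^a[f(Z_t)]\le\bE^a[f(Y_t)]+e^{-\lambda}\|f\|_\infty .
$$
By Lemma~\ref{L:coup}(iii), the density of $\bP^a$ with respect to $\bP^0$ up to time $t$ has second moment at most $e^{2A_0\lambda}$. The Cauchy--Schwarz inequality finishes the proof. \qed

The next estimate is an analogue of Hamilton's gradient bound \cite{Ha}, with a larger exponent. Lemma~\ref{L:three}(i) alone would give $e^\Lambda$ in place of $\Lambda^\gamma$.

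\begin{thm}\label{T:grad}
There are constants $C_1,\gamma\ge1$ with the following property. If $x\sim y$, $t\ge1$, $\Lambda\ge1$, and
\begin{equation}\label{e:adm}
0\le f\le e^\Lambda,\qquad Q_tf(x)\le1,\qquad Q_tf(y)\le1,
\end{equation}
then $|Q_tf(x)-Q_tf(y)|\le C_1\Lambda^\gamma/\sqrt t$.
\end{thm}

\pf Fix $x\sim y$. Let $\Phi(t,\Lambda)$ be the supremum of $|Q_tf(x)-Q_tf(y)|$ over all $f$ satisfying \eqref{e:adm}. Put $\theta:=1/(2A_0+2)$ and $\delta:=\theta/200$. Choose first $\gamma\ge1$ and then $\Lambda_0$ so that
\begin{equation}\label{e:const}
\sqrt{2/\delta}\,\big((1-\theta/2)^\gamma+2^\gamma e^{-\Lambda_0}\big)\le1,\qquad
e^{\theta\Lambda_0/2}\ge3,\qquad \Lambda_0\ge\max\{8192,1/\delta\}.
\end{equation}
Set $C_1:=C_0e^{\Lambda_0}$. We prove by induction on $t$ that $\Phi(t,\Lambda)\le C_1\Lambda^\gamma/\sqrt t$ for all $\Lambda\ge1$. If $t\le\Lambda^2$, this holds because $\Phi\le1$; in particular it holds for $t=1$. If $\Lambda\le\Lambda_0$, it follows from Lemma~\ref{L:three}(i). So assume $\Lambda>\Lambda_0$ and $t>\Lambda^2$.

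Let $f$ satisfy \eqref{e:adm}, and put
$$
s:=\lfloor\delta t\rfloor\ge\delta t/2,\qquad u:=Q_{t-s}f,\qquad B:=\{u\le2\},\qquad r:=\sqrt{\theta\Lambda t/2}.
$$
Split $u=u_1+u_2$, where $u_1:=u\1_{\{d(\cdot,B)\le r\}}$. On $B$ we have $Q_{t-s}(f^2)\le2e^\Lambda$. Apply Lemma~\ref{L:three}(iii) at time $t-s\ge t/2$ with $\lambda=\theta\Lambda$. Since $A_0\theta+\frac12=1-\theta$, it gives
$$
u_1\le e^{A_0\theta\Lambda}(2e^\Lambda)^{1/2}+e^{(1-\theta)\Lambda}\le3e^{(1-\theta)\Lambda}\le e^{(1-\theta/2)\Lambda}.
$$
So $u_1$ satisfies \eqref{e:adm} with parameters $(s,(1-\theta/2)\Lambda)$.

By Markov's inequality, $Q_s(x,B)\ge1/2$ and $Q_s(y,B)\ge1/2$. As $r^2/s\ge100\Lambda$, Lemma~\ref{L:three}(ii) gives $Q_su_2\le e^\Lambda e^{-2\Lambda}$ at both $x$ and $y$. So $e^\Lambda u_2$ satisfies \eqref{e:adm} with parameters $(s,2\Lambda)$. Therefore
$$
\Phi(t,\Lambda)\le\Phi\big(s,(1-\theta/2)\Lambda\big)+e^{-\Lambda}\Phi(s,2\Lambda).
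$$
By the induction hypothesis and \eqref{e:const}, the right side is at most $C_1\Lambda^\gamma/\sqrt t$. \qed

The link between increments of entropy and distances between transition probabilities, which we use next, is familiar from \cite{BDKY}.

\begin{lemma}\label{L:ent}
Let $H_t(x):=-\sum_zQ_t(x,z)\log Q_t(x,z)$. Then $H_t(x)\le C_2\log(t+1)$ for all $x$ and $t$.
\end{lemma}

\pf Let $x\sim y$ and $t\ge1$. Put $\mu:=Q_t(x,\cdot)+Q_t(y,\cdot)$, and let $g:=(Q_t(x,\cdot)-Q_t(y,\cdot))/\mu$ on the support of $\mu$. For a set $A$ with $\mu(A)>0$, apply Theorem~\ref{T:grad} to $\1_A/\mu(A)$ with $\Lambda=1+\log(2/\mu(A))$. This gives
$$
\Big|\int_Ag\,d\mu\Big|\le Ct^{-1/2}\mu(A)^{3/4}.
$$
Taking $A=\{\pm g>\lambda\}$, we get $\mu(|g|>\lambda)\le\min\{2,C(\lambda\sqrt t)^{-4}\}$. Integration in $\lambda$ yields
\begin{equation}\label{e:chi}
\sum_z\frac{(Q_t(x,z)-Q_t(y,z))^2}{Q_t(x,z)+Q_t(y,z)}=\int g^2\,d\mu\le\frac Ct .
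\end{equation}

Now $Q_{t+1}(x,z)$ is the mean of $Q_t(y,z)$ when $y$ has law $Q(x,\cdot)$. Using $\log r\le r-1$, and then the fact that the mean minimizes the mean square deviation, we obtain
\begin{align*}
H_{t+1}(x)-QH_t(x)&=\sum_{y,z}Q(x,y)Q_t(y,z)\log\frac{Q_t(y,z)}{Q_{t+1}(x,z)}\\
&\le\sum_{y,z}Q(x,y)\frac{(Q_t(y,z)-Q_{t+1}(x,z))^2}{Q_{t+1}(x,z)}\\
&\le\sum_{y,z}Q(x,y)\frac{(Q_t(y,z)-Q_t(x,z))^2}{Q_{t+1}(x,z)}.
\end{align*}
For $y\sim x$ we have $Q_{t+1}(x,z)\ge\eps(Q_t(x,z)+Q_t(y,z))$. Hence $\sup H_{t+1}\le\sup H_t+C/t$ by \eqref{e:chi}. Since $H_1\le\log(K+1)$, the lemma follows. \qed

\noindent{\bf Proof of Theorem~\ref{T:main}.}
Put $R_0:=0$ and $s_0:=s_*$. For a rapidly increasing sequence of even integers $R_k$, define
$$
b_k:=\frac{\log R_k}{15R_k},\qquad s_{i+1}:=e^{b_k}s_i\quad\text{for }3R_{k-1}\le i<3R_k .
$$
We have $s_{3R_k}\le s_{3R_{k-1}}R_k^{1/5}$. So the $R_k$ can be chosen one after another, with $R_1\ge e^{200}$, so that $b_k$ decreases, $2b_ks_{3R_k}^4\le1$ and $s_{3R_k}\le R_k$. Then \eqref{e:seq} holds. Take the graph of Theorem~\ref{T:horn}, and let $o:=(0,0)$. Fix $k$, and write $R:=R_k$ and $b:=b_k$. Note that
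\begin{equation}\label{e:grow}
s_{i+1}\ge e^bs_i\qquad\text{for all }0\le i<3R .
\end{equation}

(i): From $(i,j)$ one can move diagonally to a coordinate axis and then along it to $o$. Hence $d(o,(i,j))=\max\{i,j\}$. So $B(o,r)$ is the union of the columns $0,\dots,r$ for integers $r\in[R,3R]$. By \eqref{e:grow},
$$
m(B(o,2R))\ge\sum_{i=0}^Rs_{i+R}\ge e^{bR}\sum_{i=0}^Rs_i=R^{1/15}m(B(o,R)).
$$

(ii): Put $h_k(i,j):=\varphi(i):=\sum_{l=i}^{3R}1/s_l$, an empty sum being zero. For $1\le i\le3R$,
$$
Ph_k(i,j)-h_k(i,j)=-\frac13\cdot\frac1{s_i}+\frac{s_{i-1}}{3s_i}\cdot\frac1{s_{i-1}}=0 .
$$
Thus $h_k$ is positive and harmonic in $B(x_k,R)$, where $x_k:=(2R,0)$. By \eqref{e:grow}, $(1-e^{-b})\varphi(i)\le1/s_i$, so that $\varphi(i+1)\le e^{-b}\varphi(i)$. Since $1-e^{-b}\ge b/2$, the first inequality holds with $y_k:=(2R+1,0)$. The second follows by evaluating $h_k$ at $(5R/2,0)$.

(iii): The function $\psi(i,j):=i$ satisfies $P\psi-\psi=\frac13(1-s_{i-1}/s_i)$. It is therefore subharmonic everywhere, and $P\psi-\psi\ge b/6$ on $\{\psi\le3R\}$. Let $t:=t_k:=\lceil10R/b\rceil$, and suppose that $\bE_o[\psi(X_t)]\le R$. Since $\psi(X_n)$ is a submartingale, $\bP_o(\psi(X_n)\le3R)\ge2/3$ for all $n\le t$. This gives $\bE_o[\psi(X_t)]\ge bt/9>R$, a contradiction. Hence $\bE_o[d(o,X_t)]>R$. Finally $t\le151R^2/\log R\le R^2$, so $t\log t\le(18R)^2$. \qed

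\noindent{\bf Proof of Corollary~\ref{C:main}.}
Apply Lemma~\ref{L:lift} to the graph just constructed. The new degrees are at most $9N$, and the volumes of balls are multiplied by $N/2$. Harmonic functions lift to harmonic functions, edges lift to edges, and the projection does not increase distances. So (i)--(iii) persist. \qed

\noindent{\bf Proof of Theorem~\ref{T:pos}.}
We use the Carne--Varopoulos inequality \cite{Ca},
\begin{equation}\label{e:CV}
P^n(x,y)\le2\sqrt{m(y)/m(x)}\,\exp\big(-d(x,y)^2/(2n)\big).
\end{equation}
It holds for every $m$-symmetric kernel that moves by at most one edge, and hence also for $Q$.

(i): Let $t:=\lceil(4C_0R)^2\rceil$ and $A:=\{z: Q_t(o,z)\ge(t+1)^{-4C_2}\}$. Then $|A|\le(t+1)^{4C_2}$. Lemma~\ref{L:ent} and Markov's inequality give $Q_t(o,A)\ge3/4$. By Lemma~\ref{L:three}(i), $Q_t(y,A)\ge1/2$ for $y\in B(o,R)$. Since $m$ is invariant,
$$
\tfrac12\,m(B(o,R))\le\sum_ym(y)Q_t(y,A)=m(A).
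$$
This proves the volume bound. With \eqref{e:CV} it gives $\bP_o(d(o,X_n)=r)\le r^{C}e^{-r^2/(2n)}$ for $r\ge2$. Multiply by $r$ and sum over $r\ge C'\sqrt{n\log n}$, with $C'$ large, to obtain the bound on the displacement.

(ii): At a point $x$ where $h$ is harmonic, $h(y)\le h(x)/\eps$ for all $y\sim x$. So we may assume that $R$ is large and that $h(o)>0$.

We first bound $Q_t$ from below. For even $t\ge2$, symmetry, Jensen's inequality and Lemma~\ref{L:ent} give
$$
Q_t(y,y)\ge C^{-1}\sum_zQ_{t/2}(y,z)^2\ge C^{-1}e^{-H_{t/2}(y)}\ge t^{-C_3}.
$$
Apply Lemma~\ref{L:three}(iii) with $f=\1_{\{y\}}$ and $\lambda=(C_3+1)\log t$. For all large even $t$ we obtain
\begin{equation}\label{e:low}
Q_t(x,y)\ge t^{-C_4}\qquad\text{whenever }d(x,y)^2\le t\log t .
\end{equation}

Let $M\ge1$ be a constant, and let $t$ be an even integer between $R^2/(2M\log R)$ and $R^2/(M\log R)$. Let $Y$ be the chain with kernel $Q$, and let $\tau$ be the first time that it is at distance $\lfloor R/4\rfloor$ from its starting point. Sum \eqref{e:CV} over $n\le t$ and over the sphere of that radius. By (i),
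\begin{equation}\label{e:exit}
\bP_x(\tau\le t)\le R^{\,C_5-M/50}\qquad\text{for all }x,
\end{equation}
where $C_5$ does not depend on $M$.

For a starting point $x\in B(o,R/2)$, the process $h(Y_{n\wedge\tau})$ is a non-negative martingale. If $d(x,y)\le R/\sqrt{2M}$ and $R$ is large, then \eqref{e:low} applies, and
$$
h(x)\ge\bP_x(Y_t=y,\ \tau>t)\,h(y)\ge\big(R^{-2C_4}-R^{\,C_5-M/50}\big)h(y).
$$
Take $M:=50(2C_4+C_5+1)$, and use this inequality a bounded number of times along a geodesic from $o$. We get $h\le R^{C_6}h(o)$ on $B(o,R/2)$, for some $C_6\ge1$.

Now take $M:=50(C_5+C_6+1)$ and the corresponding $t$. Put $f:=h\1_{B(o,R/2)}$, and let $y\sim o$. For $z\in\{o,y\}$ the martingale property reads $h(z)=\bE_z[f(Y_{t\wedge\tau})]$. By \eqref{e:exit},
$$
|h(z)-Q_tf(z)|\le\|f\|_\infty\,\bP_z(\tau\le t)\le h(o)/R .
$$
In particular $Q_tf(z)\le2h(o)/\eps$. Thus $\eps f/(2h(o))$ satisfies \eqref{e:adm} at the pair $o,y$, with $\Lambda=C_6\log R$. Theorem~\ref{T:grad} gives
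$$
|h(y)-h(o)|\le\Big(\frac2R+\frac{2C_1(C_6\log R)^\gamma}{\eps\sqrt t}\Big)h(o).
$$
This is \eqref{e:logCY} with $\beta=\gamma+\frac12$. \qed

\section{Examples}

\begin{example}[Biased walk on $\Z$]
{\rm Let $V=\Z$ and $w(i,i+1)=e^{bi}$ with $b>0$. The kernel $P$ is translation invariant, so the sectional curvature is non-negative. The measure $m$ grows exponentially, and $e^{-bi}$ is a positive harmonic function. So uniform bounds on the conductances cannot be dropped from Theorem~\ref{T:pos}, and questions \eqref{e:VD} and \eqref{e:CY} are of interest only under such bounds. Theorem~\ref{T:horn} shows that long stretches of a weakly biased walk nevertheless occur as projections of non-negatively curved chains of bounded geometry. There the growth is carried by the number of vertices.}
\end{example}

\begin{example}[Non-integer growth]
{\rm Let $0<\nu\le1/4$ and $s_i:=(i+i_0)^\nu$, with $i_0$ large. Then \eqref{e:seq} holds. Theorem~\ref{T:horn} gives a graph of bounded geometry and non-negative sectional curvature in which the number of vertices of $B(o,R)$ is comparable to $R^{1+\nu}$. So the exponent of volume growth in this class need not be an integer.}
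\end{example}

\begin{example}[Dirichlet eigenvalues of balls]
{\rm On a complete manifold of non-negative Ricci curvature, the first Dirichlet eigenvalue of a ball of radius $R$ is at most $C/R^2$. This fails for the graph of Theorem~\ref{T:main}. With $R=R_k$ and $b=b_k$, put $\phi(i,j):=e^{-bi/2}$. By \eqref{e:grow}, $\phi$ is strictly superharmonic in $B(o,R)$:
$$
\phi-P\phi\ge\tfrac13(1-e^{-b/2})^2\phi .
$$
For $f$ supported in $B(o,R)$ we have $\E(f,f)\ge\E(\phi,f^2/\phi)$, as one checks edge by edge. Hence
$$
\E(f,f)\ge\frac13(1-e^{-b/2})^2\sum_xf(x)^2m(x)\ge c\Big(\frac{\log R}{R}\Big)^2\sum_xf(x)^2m(x)
$$
with an absolute constant $c>0$.}
\end{example}

\end{document}
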